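\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Sn}{\mathfrak S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{{\sf I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[The distribution of the number of inversions]{The distribution of the number of inversions\\ after $n$ adjacent transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-M\'elou found a trigonometric formula for the mean number of inversions in a product of $n$ random adjacent transpositions of $\Sn_{m+1}$. We determine the asymptotic distribution of this number. It satisfies a Gaussian local limit theorem with error $O(\sqrt m/\min(m,n))$, uniformly in $n\ge\sqrt m$. The threshold $\sqrt m$ is sharp. We also find the asymptotic variance in every regime of $n$.
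\end{abstract}

\maketitle

\section{Introduction}

Let $\Sn_{m+1}$ be the symmetric group on $\{0,\dots,m\}$, and let $s_x$ exchange $x$ and $x+1$. Draw $i_1,i_2,\dots$ independently and uniformly from $\{0,\dots,m-1\}$, and put $\pi^{(n)}=s_{i_1}\cdots s_{i_n}$. We study the number of inversions
$$X=X_{m,n}=\inv(\pi^{(n)}),$$
which is the distance between this random walk and its starting point. It has the parity of $n$. We write $\II=\II_{m,n}$ for its mean and $\sigma^2=\sigma_{m,n}^2$ for its variance.

The mean is well understood. Eriksson, Eriksson and Sj\"ostrand~\cite{EES} reduced its computation to a discrete heat equation, and Eriksen~\cite{Er} obtained a first exact expression. The main theorem of Bousquet-M\'elou~\cite{BM} states that, with $\alpha_j=\frac{(2j+1)\pi}{2m+2}$,
\begin{equation}\label{BM}
\II_{m,n}=\frac{m(m+1)}4-\frac1{8(m+1)^2}\sum_{j,k=0}^m\frac{(\cos\alpha_j+\cos\alpha_k)^2}{\sin^2\alpha_j\,\sin^2\alpha_k}\Big(1-\frac4m(1-\cos\alpha_j\cos\alpha_k)\Big)^n .
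\end{equation}
Sj\"ostrand~\cite{Sj} later computed the mean length of a product of arbitrary reflections in the classical Coxeter groups.

Much less is known about $X$ itself. Berestycki and Durrett~\cite{BD} proved laws of large numbers, in continuous time, when $n$ is linear in $m$, cubic, or in between. Gaussian limits for inversions are known under the uniform measure (see~\cite{KS}), and were recently obtained by Clay~\cite{Cl} for the random-to-top shuffle. For adjacent transpositions, we know of no earlier result giving the limit law before equilibrium, or the order of the variance. Our main theorem gives both, and estimates each probability $\PP(X=j)$. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{Theorem}\label{main}
Let $m\ge2$ and $n\ge\sqrt m$, and put $\eta=\sqrt m/\min(m,n)$. Then
$$c\,\min(n^2/m,\,n,\,m^3)\le\sigma^2\le C\,\min(n^2/m,\,n,\,m^3),$$
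and for every integer $j\equiv n \pmod 2$,
\begin{equation}\label{LLT}
\left|\,\PP(X=j)-\frac{2}{\sigma\sqrt{2\pi}}\,e^{-(j-\II)^2/(2\sigma^2)}\right|\le\frac{C\eta}{\sigma}\,e^{-|j-\II|/\sigma}.
\end{equation}
\end{Theorem}

Section~\ref{sec:law} contains the proof, apart from a lower bound that comes out of the study of the variance in Sections~\ref{sec:small} to~\ref{sec:int}. We first describe some consequences and complements.

\medskip\noindent{\bf Normal approximation.}
Summing~\eqref{LLT} over $j$ shows that $X$ is within $O(\eta)$ of a discretized Gaussian law in total variation. Since $1/\sigma\le C\eta$, it also gives a Berry--Esseen bound. Let $\mathcal N$ be a standard normal variable.

\begin{Corollary}\label{BE}
For $m\ge2$ and $n\ge\sqrt m$,
$$\sup_{a\in\RR}\big|\PP(X\le\II+a\sigma)-\PP(\mathcal N\le a)\big|\le \frac{C\sqrt m}{\min(m,n)}.$$
\end{Corollary}

\noindent{\bf Sharpness.}
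Thus $X$ is asymptotically normal whenever $m\to\infty$ and $n\gg\sqrt m$. At $n\asymp\sqrt m$ the limit is Poisson instead (Proposition~\ref{small}). By Chebyshev's inequality, $X$ has an atom of mass at least $c/\sigma$, so Corollary~\ref{BE} has the right order for $\sqrt m\le n=O(m)$. In particular the rate $m^{-1/2}$, valid for all $n\ge m$, is the best uniform rate in that range. The error in~\eqref{LLT} itself has the right order for $\sqrt m\ll n\le cm$ (see Section~\ref{sec:small}).

\medskip\noindent{\bf The variance.}
As $m\to\infty$, we obtain
$$
\sigma^2\sim\begin{cases}
2n(n-1)/m&\text{if }2\le n\ll m,\\
f(\kappa)\,m&\text{if }n\sim\kappa m,\\
\big(\frac23-\frac{8-4\sqrt3}\pi\big)\,n&\text{if }m\ll n\ll m^3,\\
F(\kappa)\,m^3&\text{if }n\sim\kappa m^3,\\
m^3/36&\text{if }n\gg m^3,
\end{cases}
$$
with $f$ and $F$ given in Propositions~\ref{small} and~\ref{large}.

\medskip\noindent{\bf Approach to equilibrium.}
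Combined with~\eqref{BM}, the theorem shows that the law of $X$ has a cutoff at $n=m^3\log m/(2\pi^2)$, and gives its exact profile (Proposition~\ref{cutoff}).

\medskip\noindent{\bf Other starting points.}
On the way we extend~\eqref{BM} to a walk started from any permutation (Proposition~\ref{exact}).

\section{The law of the number of inversions}\label{sec:law}

We first compute the conditional means of $X$. They form a martingale with bounded increments, whose conditional variances are concentrated. A local theorem also requires decay of the characteristic function up to frequency $\pi/2$. We get it by splitting the probability space into discrete cubes on which the martingale is a quadratic polynomial.

For bounded $m$, Theorem~\ref{main} holds with suitable constants. Indeed $X$ is then bounded, and $\sigma$ is bounded below, because from any permutation two steps can either cancel or change the inversion number by $2$. We therefore assume that $m$ is large and $n\ge2$. We set
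$$T=\min(n,m^3),\qquad\rho=\min(1,n/m),\qquad\delta=2^{-10},$$
so that $\rho T=\min(n^2/m,n,m^3)$ and $\eta^{-2}=m\rho^2$. We call $\pi_y=\pi(y)$ the \emph{value} at \emph{position} $y$, and $\{x,x+1\}$ the \emph{edge} $x$.

\subsection{Conditional means}\label{sec:means}
Define $S(y,z)=\sgn(z-y)$ and
$$q_r(y,z)=\EE\, S(\pi^{(r)}_y,\pi^{(r)}_z),\qquad u_r(\pi)=\EE\inv(\pi\pi^{(r)}).$$
Let $e_0,\dots,e_m$ be the standard basis of $\RR^{m+1}$, let $d_x=e_x-e_{x+1}$, and let $\Delta=-\sum_xd_xd_x^{\top}$ be the Laplacian of the path. The eigenvalues and orthonormal eigenvectors of $-\Delta$ are
$$\lambda_j=2-2\cos\frac{j\pi}{m+1},\qquad\phi_j(y)=\sqrt{\frac{2-\mathbf 1_{j=0}}{m+1}}\,\cos\frac{j\pi(2y+1)}{2m+2}\qquad(0\le j\le m).$$

\begin{Proposition}\label{exact}
For every $\pi\in\Sn_{m+1}$ and $r\ge0$,
\begin{equation}\label{ur}
u_r(\pi)=\frac{m(m+1)}4-\frac14\sum_{y,z}q_r(y,z)\,S(\pi_y,\pi_z),
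\end{equation}
where
$$q_r(y,z)=\sum_{j+k\ \mathrm{odd}}\frac{4\phi_j(0)\phi_k(0)}{\lambda_j-\lambda_k}\Big(1-\frac{\lambda_j+\lambda_k}m\Big)^r\phi_j(y)\phi_k(z).$$
\end{Proposition}

\begin{proof}
Formula~\eqref{ur} is clear for $r=0$. Apply this case to $\pi\pi^{(r)}$, and use that $\pi^{(r)}$ has the law of its inverse.

The matrix of $s_x$ is $1-d_xd_x^{\top}$. If $R$ is antisymmetric then $d_x^{\top}Rd_x=0$, so
\begin{equation}\label{conj}
s_xRs_x-R=-d_xd_x^{\top}R-Rd_xd_x^{\top}.
\end{equation}
Averaging over $x$ gives
\begin{equation}\label{heat}
q_{r+1}=q_r+\tfrac1m(\Delta q_r+q_r\Delta),\qquad q_0=S.
\end{equation}
Finally $\Delta S-S\Delta=2(e_me_m^{\top}-e_0e_0^{\top})$ and $\phi_j(m)=(-1)^j\phi_j(0)$. These identities give the coefficients $\phi_j^{\top}S\phi_k$ for $j\ne k$, and the diagonal coefficients vanish.
\end{proof}

Recursion~\eqref{heat} is that of~\cite{EES}, and its eigenvalues can be read from Wilson~\cite{Wi}, as noted in~\cite{BM}. Taking $\pi$ to be the identity recovers~\eqref{BM} after a change of indices. We shall mainly use the gradient
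$$K_r(x,z)=\tfrac12\big(q_r(x,z)-q_r(x+1,z)\big)\qquad(0\le x<m,\ 0\le z\le m).$$
Note that $K_0(x,\cdot)$ is the uniform law on $\{x,x+1\}$. Let $A$ be the transition matrix of the simple random walk killed on leaving $\{0,\dots,m-1\}$. Let $B=1+\Delta/2$, the matrix of the reflected walk on $\{0,\dots,m\}$.

\begin{Lemma}\label{kernel}
We have $K_r=\EE[A^{N_1}K_0B^{N_2}]$, where $N_1$ and $N_2$ count two exclusive outcomes, each of probability $2/m$, in $r$ independent trials. Hence $K_r\ge(1-4/m)^rK_0\ge0$, and all row and column sums of $K_r$ are at most
$$b_r:=\min(1,2e^{-cr/m^3}).$$
\end{Lemma}

\begin{proof}
Taking differences in~\eqref{heat} gives $K_{r+1}=(1-\frac4m)K_r+\frac2mAK_r+\frac2mK_rB$, which proves the formula. The matrices $A$ and $B$ are symmetric, $B$ is stochastic, and the row and column sums of $K_0$ are at most $1$. So those of $K_r$ are at most $\EE\|A^{N_1}\mathbf 1\|_\infty$. The killed walk has mean lifetime at most $m^2$, whence $\|A^N\mathbf 1\|_\infty\le2^{-\lfloor N/(2m^2)\rfloor}$. It remains to average over the binomial variable $N_1$.
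\end{proof}

\subsection{The martingale}\label{sec:mart}
Let $M_k=u_{n-k}(\pi^{(k)})-\II$. This martingale goes from $M_0=0$ to $M_n=X-\II$. Fix $k\ge1$ and write $r=n-k$ and $\pi=\pi^{(k-1)}$. By~\eqref{ur} and~\eqref{conj},
\begin{equation}\label{G}
G_x:=u_r(\pi s_x)-u_r(\pi)=\sum_zK_r(x,z)\,g(x,z),\qquad g(x,z)=S(\pi_x,\pi_z)-S(\pi_{x+1},\pi_z).
\end{equation}
With $\bar G=\frac1m\sum_xG_x$, the increment $D_k=M_k-M_{k-1}$ equals $G_{i_k}-\bar G$. Put
$$Q_k=\EE[D_k^2\mid\pi^{(k-1)}],\qquad v_k=\EE Q_k,\qquad\text{so that}\quad\sigma^2=\sum_{k=1}^nv_k.$$

The concentration of $Q_k$ comes from the next inequality. It is a variance analogue of the Brascamp--Lieb inequalities on the symmetric group~\cite{CLL,BCLM}, and rests on the same fact: a transposition moves only two points.

\begin{Lemma}\label{subadd}
Let $\omega$ be a random parameter. Suppose that $f_\omega(\pi)$ depends only on the values of $\pi$ on a set $P_\omega$ of at most $d\le m/4$ positions, and that $\PP_\omega(y\in P_\omega)\le d/m$ for all $y$. Then for all $k$,
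$$\Var\big(\EE_\omega f_\omega(\pi^{(k)})\big)\le\frac{4d}m\,\EE_\omega\Var f_\omega(\pi^{(k)}).$$
\end{Lemma}

\begin{proof}
Reveal the factors of $\pi^{(k)}$ from right to left. At a given stage, let $\tau$ be the product of the revealed factors, $s_x$ the next factor, and $\tau'$ the product of the remaining ones. Put $h_\omega(x)=\EE_{\tau'}[f_\omega(\tau's_x\tau)-f_\omega(\tau'\tau)]$. It vanishes unless $\tau(P_\omega)$ meets $\{x,x+1\}$. This event has probability at most $2d/m\le1/2$, both in $\omega$ for fixed $x$ and in $x$ for fixed $\omega$. Two applications of the Cauchy--Schwarz inequality give
$$\Var_x(\EE_\omega h_\omega)\le\EE_x(\EE_\omega h_\omega)^2\le\frac{2d}m\,\EE_\omega\EE_xh_\omega^2\le\frac{4d}m\,\EE_\omega\Var_xh_\omega .$$
The variances at the two ends are the conditional variances of the martingale increments of $\EE_\omega f_\omega$ and of $f_\omega$. Take expectations and sum over the stages.
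\end{proof}

\begin{Lemma}\label{moments}
With $r=n-k$, we have
$$|D_k|\le4,\qquad Q_k\le C\rho b_r^2,\qquad\Var Q_k\le C\rho b_r^4/m,\qquad\Var\bar G\le C/m.$$
\end{Lemma}

\begin{proof}
We have $|G_x|\le2b_r$. This gives the first bound, and the second if $n\ge m$. If $n<m$, then $b_r\ge c$, and the inequality $K_r\ge(1-4/m)^rK_0$ gives
\begin{equation}\label{Gsmall}
|G_x-S(\pi_x,\pi_{x+1})|\le12\rho.
\end{equation}
Since $\pi^{(k-1)}$ has at most $k-1$ descents, $Q_k\le\frac1m\sum_x(G_x-1)^2\le C\rho$.

Now choose $x$ uniformly, and then $z$ with probability $K_r(x,z)/b_r$. With the remaining probability choose no $z$, and read $g(x,z)$ as $0$. By Lemma~\ref{kernel}, each of $x$, $x+1$, $z$ equals a given position with probability at most $1/m$. Take two conditionally independent choices $z_1,z_2$ of $z$, and an independent copy $(x',z_1',z_2')$ of $(x,z_1,z_2)$. If $\omega$ denotes all these choices, then
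$$\bar G=b_r\,\EE_\omega\, g(x,z_1),\qquad Q_k=\frac{b_r^2}2\,\EE_\omega\big[(g(x,z_1)-g(x',z_1'))(g(x,z_2)-g(x',z_2'))\big].$$
Both integrands are bounded and involve at most $8$ positions. These positions are all fixed by $\pi^{(k-1)}$ with probability at least $1-16n/m$, so the integrands have variance $O(\rho)$. Apply Lemma~\ref{subadd}.
\end{proof}

Since $\sum_{r<n}b_r^2\le CT$, we get $\sigma^2\le C\rho T$. The bound $e^a\le1+a+a^2e^{|a|}/2$, applied to each increment, also gives
\begin{equation}\label{mgf}
\EE e^{\lambda M_k}\le\exp\big(C\lambda^2e^{4|\lambda|}\rho T\big)\qquad(\lambda\in\RR).
\end{equation}
The matching lower bound on $\sigma^2$ is already produced by the last steps.

\begin{Lemma}\label{lower}
We have $\sum_{0\le r\le\delta T}v_{n-r}\ge c\rho T$.
\end{Lemma}

We prove this at the end of Section~\ref{sec:int}, from the limits of the $v_k$. That argument does not use Sections~\ref{sec:damp} and~\ref{sec:proof}.

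We shall also need that finitely many particles are asymptotically independent. On $\ZZ$ this is due to Durrett and Neuhauser~\cite{DN}, and it is the main tool of~\cite{BD}. We include a proof for the segment. Our Brownian motions have variance $2t$ at time $t$.

\begin{Lemma}\label{brownian}
Let $y_1,\dots,y_p$ be distinct, and let $Y_j(l)=s_{i_l}\cdots s_{i_1}(y_j)$. Then
\begin{equation}\label{displ}
\EE(Y_j(l)-y_j)^2\le2l/m.
\end{equation}
Fix $p$, and let $L\to\infty$ with $L\le m$. Suppose that the points $(y_j-y_1)/L$ converge, and that $([0,m]-y_1)/L$ converges to an interval $J$. Then the processes $(Y_j(\lfloor tmL^2\rfloor)-y_1)/L$ converge jointly to independent Brownian motions reflected in $J$. If $l/m^3\to\infty$, the variables $Y_j(l)/m$ converge to independent uniform variables.
\end{Lemma}

\begin{proof}
Fold $\ZZ$ onto $\{0,\dots,m\}$ by the reflections about $-1/2$ and $m+1/2$, and lift each $Y_j$ to $\ZZ$. When $Y_j$ is at $0$ or $m$ and does not move, let its lift cross the neighbouring fold with probability $1/(m-1)$, independently of everything else. Each lift is then a random walk with steps $\pm1$ of probability $1/m$ each. This gives~\eqref{displ}. By the central limit theorem, it also shows that $Y_j$ spends on average $o(mL^2)$ of the first $tmL^2$ steps in $\{0,m\}$.

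The one-step drift of $|Y_1-Y_2|$ is at least
$$\tfrac1m\big(\mathbf 1_{|Y_1-Y_2|=1}-\mathbf 1_{Y_1\in\{0,m\}}-\mathbf 1_{Y_2\in\{0,m\}}\big),$$
while its mean total change is $O(L)$ by~\eqref{displ}. So two particles are adjacent during $o(mL^2)$ steps on average. The conditional covariance of the steps of two lifts is $O(1/m)$ at these times and $O(1/m^2)$ otherwise. The rescaled lifts are thus martingales with vanishing jumps, whose predictable covariations tend to $2t\,\mathbf 1_{j=j'}$. They converge to independent Brownian motions by the martingale central limit theorem~\cite[Thm.~7.1.4]{EK}, and we fold back.

For the last claim, take $L=m$. By compactness the convergence is uniform in the starting points. Apply it to the last $\lfloor tm^3\rfloor$ steps and let $t\to\infty$.
\end{proof}

\subsection{Decay of the characteristic function}\label{sec:damp}
A function on $\Sn_{m+1}$ has \emph{degree} $d$ if it is a sum of functions, each depending on the values at no more than $d$ positions. For instance, $u_r$ and $G_x$ have degree $2$. The key estimate says that $e^{i\xi M_k}$ is almost orthogonal to every function of low degree.

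\begin{Proposition}\label{damp}
Let $n-\delta T\le k\le n$ and $|\xi|\le\pi/2$. If $Z$ is a real function of $\pi^{(k)}$ of degree $d$, then
$$\big|\EE[e^{i\xi M_k}Z]\big|\le C\,5^d\big(e^{-c\sigma^2\xi^2}\|Z\|_1+e^{-c/\eta^2}\|Z\|_2\big).$$
\end{Proposition}

\begin{proof}
Put $r=n-k$, $L=\sqrt{T/m}$ and $k'=\min(k,m^3)$, so that $T/2\le k'\le T$.

\smallskip\noindent\emph{Step 1: pairs and their weights.}
Start from $\pi^{(k-k')}$, which is the identity unless $L=m$. During a time $t=k'/m$, let each edge ring at rate $2$. When the edge $x$ rings, toss a fair coin, and on heads multiply on the right by $s_x$. Let $\PP_0$ be the law of this process. The number $N$ of heads is Poisson with mean $k'$, so $\PP_0(N=k')\ge c/\sqrt{k'}$. Under $\PP=\PP_0(\,\cdot\mid N=k')$, the final permutation $\pi$ has the law of $\pi^{(k)}$.

We select disjoint \emph{pairs} of values $\{a,a+2w-1\}$. A \emph{meeting} of a pair is a ring of an edge that carries its two values. There are two cases, separated by a constant $L_0\ge1$ fixed in Step~3.
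\begin{itemize}
\item[(A)] If $L\le L_0$, let $w=1$. The pairs are the $\{a,a+1\}$ with $a\equiv1\pmod3$ and $a\le m/2$. A pair is \emph{eligible} if it has at least two meetings and the edges $a\pm1$ never ring.
\item[(B)] If $L>L_0$, let $w=\max\big(1,\lfloor\frac18\min(L,1/|\xi|)\rfloor\big)$. Cut the values into blocks of $3w-1$ consecutive integers, discarding the remainder. A block contains $w$ pairs, with $a$ among its first $w$ values. Its $w-1$ middle values belong to no pair, and are the \emph{witnesses} of these $w$ pairs. A pair is \emph{eligible} if it has at least two meetings.
\end{itemize}
In both cases there are at least $cm$ pairs, and $\sigma^2\le C\rho T$ gives
\begin{equation}\label{wchoice}
m\rho^2w^2\xi^2\ge c\min(\sigma^2\xi^2,\eta^{-2}).
\end{equation}

Let $y<y'$ be the final positions of a pair, and $y_1,\dots,y_{w-1}$ those of its witnesses. The \emph{weight} of the pair is $W=W^0+\dots+W^{w-1}$, where
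$$W^0=q_r(y,y'),\qquad W^h=q_r(y,y_h)-q_r(y',y_h)\quad(h\ge1).$$
All these terms lie in $[0,2]$, because $K_r\ge0$. By~\eqref{ur}, exchanging the two values of a non-inverted pair increases $u_r$ by
\begin{equation}\label{effect}
q_r(y,y')+\sum_z\big(q_r(y,z)-q_r(y',z)\big)\ \in\ [W,\,4w-3].
\end{equation}
Here $z$ runs over the positions of the $2w-2$ intermediate values, which include the witnesses.

\smallskip\noindent\emph{Step 2: cubes.}
Reversing the coin of a meeting exchanges the two values of the pair from then on, and moves no other value. It therefore preserves the meetings, the eligibility and the weight of every pair. However, it changes $N$, so we reverse two coins at a time.

List the eligible pairs by increasing $a$ and group them two by two, dropping the last one if necessary. Call each group a \emph{switch}. A switch is \emph{good} if the coins at the first meetings of its two pairs differ, and if these pairs are both inverted or both non-inverted in $\pi$. To \emph{flip} a good switch is to reverse those two coins.

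Flips commute, and they preserve $N$ and the set of good switches. Given the starting permutation and the rings, all coin sequences with $k'$ heads are equally likely. So the orbits under flips are cubes, and $\PP$ is uniform on each of them. On a cube, let $\eps_j=1$ if the pairs of the $j$th good switch are inverted, and $\eps_j=-1$ otherwise.

The value at any given position depends on at most one $\eps_j$. Hence $Z$ is a polynomial of degree at most $d$ in the $\eps_j$, and $M_k$ is one of degree at most $2$. Let $W_j$ be the sum of the weights of the two pairs of the $j$th good switch. By~\eqref{effect}, changing $\eps_j$ from $-1$ to $1$ increases $M_k$ by an amount in $[W_j,8w-6]$, whatever the other signs are.

\smallskip\noindent\emph{Step 3: most cubes are large.}
Let $\mathcal E$ be the event that at least $cm\rho^2$ good switches have $W_j\ge cw$. It is a union of cubes. We claim that, if $c$ is small enough,
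\begin{equation}\label{bad}
\PP(\mathcal E^c)\le Ce^{-cm\rho^2}=Ce^{-c/\eta^2}.
\end{equation}
It is enough to prove this for $\PP_0$. Indeed, in case (B) we have $\rho=1$ and $\PP\le Cm^{3/2}\PP_0$. In case (A), $\mathcal E$ depends only on the edges $x\le m/2+1$. The other edges produce an independent Poisson number of heads, with mean at least $k'/3$, whose atoms have mass at most $C/\sqrt{k'}$. Thus $\PP(\mathcal E^c)\le C\,\PP_0(\mathcal E^c)$.

Under $\PP_0$, condition on everything except the coins at the first two meetings of the eligible pairs. These coins remain fair and independent, so the switches are good independently with probability $1/4$. By Chernoff's bound, it now suffices to show that at least $cm\rho^2$ eligible pairs have weight at least $cw$, outside an event of $\PP_0$-probability $Ce^{-cm\rho^2}$.

In case (A), $t$ has order $\rho$, and the pairs are eligible independently with probability at least $c\rho^2$. An eligible pair has weight $2K_r(a,a+1)\ge(1-4/m)^r\ge c$. Chernoff's bound concludes.

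In case (B), fix the starting permutation. We first show that, for each pair and each $h$,
\begin{equation}\label{score}
\EE_0\big[W^h\,\mathbf 1_{\rm eligible}\big]\ge c.
\end{equation}
Consider the following event. The two values of the pair have reversed their initial order at time $t/2$. At time $t$ they are back in their initial order, at distance more than $L/4$. If $h\ge1$, the $h$th witness then lies between them, at distance more than $L/4$ from both.

The values involved start within distance $L$ of one another, $t/L^2\in[1/2,1]$, and $m/L\ge1$. By Lemma~\ref{brownian} and compactness, the event has probability at least $c$ once $L$ exceeds some constant, which we take as $L_0$. On this event the pair is eligible. Moreover, by~\eqref{displ}, a particle moves by $L/8$ or more in $r\le\delta T$ steps with probability at most $128\delta=1/8$. So $q_r(z,z')\ge1/2$ whenever $z'-z>L/4$, and $W^h\ge1/2$ on our event. This proves~\eqref{score}.

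Next fix $h_0$, and assign to the $l$th pair of each block the index $h=l+h_0\bmod w$. For a pair $P$, put $U_P=W^h\mathbf 1_{\rm eligible}$. Let $\Xi_P(s)$ record, at time $s$, the positions of its two values and of its $h$th witness (if $h\ge1$), and its number of meetings capped at $2$. Each $\Xi_P$ is a Markov chain. Distinct pairs track disjoint sets of values, so a ring changes at most two of these chains.

We can now use the heat flow argument of Carlen, Lieb and Loss~\cite{CLL}. Consider the martingales $H_P(s)=\EE_0[e^{-2U_P}\mid\Xi_P(s)]$. A ring that multiplies two of them by $\gamma$ and $\gamma'$ multiplies $\prod_PH_P^{1/2}$ by
$$\sqrt{\gamma\gamma'}\le1+\tfrac12(\gamma-1)+\tfrac12(\gamma'-1).$$
So the relative drift of this product is at most half the sum of the relative drifts of the $H_P$, which is zero. With~\eqref{score}, this gives
$$\EE_0\exp\Big(-\sum_PU_P\Big)\le\prod_P\big(\EE_0e^{-2U_P}\big)^{1/2}\le e^{-cm}.$$
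The average of $\sum_PU_P$ over $h_0$ is $w^{-1}\sum_{\rm eligible}W$. By the inequalities of Jensen and Markov, this average is at least $cm$ outside an event of probability $e^{-cm}$. Since there are at most $m$ pairs and $W\le2w$, at least $cm$ eligible pairs then have weight at least $cw$. This proves~\eqref{bad}.

\smallskip\noindent\emph{Step 4: Fourier analysis on a cube.}
Fix a cube in $\mathcal E$, and expand $\psi=e^{i\xi M_k}$ as $\sum_\Lambda\hat\psi(\Lambda)\prod_{j\in\Lambda}\eps_j$. We linearize $M_k$ by a variant of Weyl differencing; see~\cite{Be} for the use of such decoupling in local limit theorems. Let the random set $R$ contain each index independently with probability $1/4$, and let $\eps^R$ be $\eps$ with the signs in $R$ reversed. Then
$$\Theta:=\sum_\Lambda2^{-|\Lambda|}|\hat\psi(\Lambda)|^2=\EE\big[\psi(\eps)\overline{\psi(\eps^R)}\big].$$
A monomial $\eps_j\eps_l$ with $j,l\in R$ is unchanged by this reversal. As $M_k$ is quadratic, it follows that
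$$M_k(\eps)-M_k(\eps^R)=\sum_{j\in R}a_j\eps_j,$$
where $a_j$ depends only on $R$ and on the signs outside $R$. More precisely, $a_j$ is the increase of $M_k$ when $\eps_j$ goes from $-1$ to $1$, averaged over the other signs in $R$. Thus $W_j\le a_j\le8w-6$, and $\Theta=\EE\prod_{j\in R}\cos(\xi a_j)$.

If $w\ge2$, then $|\xi|a_j\le1$, so $0\le\cos(\xi a_j)\le\cos(\xi W_j)$. If $w=1$, then $a_j=W_j\le2$ by~\eqref{effect}. In both cases $|\xi|W_j\le\pi$, and
$$\Theta\le\prod_j\Big(\frac34+\frac14\cos(\xi W_j)\Big)\le\exp(-cm\rho^2w^2\xi^2).$$
A polynomial of degree at most $d$ on a cube satisfies $\|Z\|_2\le3^d\|Z\|_1$, by Bonami's inequality~\cite[Ch.~9]{OD}. By the Cauchy--Schwarz inequality, restricted to $|\Lambda|\le d$,
$$\big|\EE[\psi Z\mid\text{cube}]\big|\le2^{d/2}\,\Theta^{1/2}\,3^d\,\EE\big[|Z|\bigm|\text{cube}\big].$$
Average this over the cubes in $\mathcal E$ and use~\eqref{wchoice}. The complement contributes at most $\PP(\mathcal E^c)^{1/2}\|Z\|_2$, and~\eqref{bad} completes the proof.
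\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}
Lemmas~\ref{moments} and~\ref{lower} give the bounds on $\sigma^2$. Since $\eta\le1$, these imply $c/\eta\le\sigma\le C/\eta^3$. Let $\zeta=\xi+i\tau$, with $|\xi|\le\pi/2$ and $|\tau|\le1/\sigma$, and put $\theta=\sigma|\xi|$. We shall prove that
\begin{equation}\label{cf}
\big|\EE e^{i\zeta M_n}-e^{-\sigma^2\zeta^2/2}\big|\le C\eta(1+\theta)^3e^{-c\theta^2}+C\sigma^2e^{-c/\eta^2}.
\end{equation}
Let $V_k=\sum_{l>k}v_l$. As in Lindeberg's method, we write
\begin{equation}\label{tele}
\EE e^{i\zeta M_n}-e^{-\sigma^2\zeta^2/2}=\sum_{k=1}^ne^{-\zeta^2V_k/2}\sum_{p\ge2}\frac{(i\zeta)^p}{p!}\,\EE\big[e^{i\zeta M_{k-1}}Y_{k,p}\big],
\end{equation}
where $Y_{k,p}=\EE[D_k^p\mid\pi^{(k-1)}]-v_k^{p/2}\,\EE\mathcal N^p$. This function of $\pi^{(k-1)}$ has degree $2p$. With $r=n-k$, Lemma~\ref{moments} and the identity $\eta\rho=m^{-1/2}$ give
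$$\|Y_{k,p}\|_\infty\le C^pp^{p/2}\rho b_r^2,\qquad\|Y_{k,2}\|_2\le C\eta\rho b_r^2.$$
Also $|e^{-\zeta^2V_k/2}|\le Ce^{-\xi^2V_k/2}$. We claim that the $k$th term of~\eqref{tele} has modulus at most
\begin{equation}\label{term}
C\rho b_r^2\,|\zeta|^2\big((\eta+|\zeta|)e^{-c\theta^2}+e^{-c/\eta^2}\big).
\end{equation}

If $k-1<n-\delta T$, then $V_k\ge c\sigma^2-C$ by Lemma~\ref{lower}. The claim follows from the Cauchy--Schwarz inequality, since $\|e^{i\zeta M_{k-1}}\|_2\le C$ by~\eqref{mgf}.

If $k-1\ge n-\delta T$, write $M=M_{k-1}$ and $e^{i\zeta M}=e^{i\xi M}\sum_l(-\tau M)^l/l!$. Apply Proposition~\ref{damp} to $Z=M^lY_{k,p}$. This function has degree $2l+2p$, and
$$\|Z\|_1\le\|M^l\|_2\|Y_{k,p}\|_2,\qquad\|Z\|_2\le\|M^l\|_2\|Y_{k,p}\|_\infty.$$
By~\eqref{mgf}, the sum over $l$ contributes a factor
$$\sum_{l\ge0}\frac{(25|\tau|)^l}{l!}\|M^l\|_2\le2\big\|e^{50|M|/\sigma}\big\|_2\le C.$$
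Since $|\zeta|\le C$, the sum over $p$ then gives~\eqref{term}.

Now $\sum_{r<n}\rho b_r^2\le C\sigma^2$ and $|\zeta|\le(1+\theta)/\sigma\le C\eta(1+\theta)$. Summing~\eqref{term} over $k$ proves~\eqref{cf}.

Finally, for $j\equiv n\pmod2$ and fixed $\tau$,
\begin{align*}
\PP(X=j)&=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\zeta(j-\II)}\,\EE e^{i\zeta M_n}\,d\xi,\\
\frac2{\sigma\sqrt{2\pi}}\,e^{-(j-\II)^2/(2\sigma^2)}&=\frac1\pi\int_{\RR}e^{-i\zeta(j-\II)}\,e^{-\sigma^2\zeta^2/2}\,d\xi.
\end{align*}
Choose $\tau=-\sgn(j-\II)/\sigma$, so that $|e^{-i\zeta(j-\II)}|=e^{-|j-\II|/\sigma}$. The right-hand side of~\eqref{cf} has integral $O(\eta/\sigma)$ over $|\xi|\le\pi/2$, because $\sigma\le C/\eta^3$. The integral of $|e^{-\sigma^2\zeta^2/2}|$ over $|\xi|>\pi/2$ is $O(e^{-c\sigma^2})=O(\eta/\sigma)$. This proves~\eqref{LLT}.\qed

\section{The variance at small times}\label{sec:small}

From now on $m\to\infty$. In each regime we estimate the individual terms $v_k$. By Lemma~\ref{moments},
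\begin{equation}\label{vk}
v_k=\frac1m\sum_x\EE G_x^2-\Big(\frac1m\sum_x\EE G_x\Big)^2+O(1/m).
\end{equation}

Start from the identity of $\ZZ$ and exchange the values on each edge at rate $1$. Let $\gamma$ be the resulting permutation at time $s$. With $I_z$ the modified Bessel function, define
$$\Gamma_{t,s}=\frac{e^{-4t}}2\sum_{z\in\ZZ}\big(I_z(4t)+I_{z-1}(4t)\big)\big(S(\gamma_0,\gamma_z)-S(\gamma_1,\gamma_z)\big).$$

\begin{Proposition}\label{small}
If $n/\sqrt m\to\lambda<\infty$, then $(n-X)/2$ converges to a Poisson variable of mean $\lambda^2/2$. For $2\le n<m$,
$$\sigma^2=\frac{2n(n-1)}m\big(1+O(n/m)\big),\qquad\EE(X-\II)^3=-\frac{4n(n-1)}m\big(1+O(\sqrt{n/m})\big).$$
If $n/m\to\kappa\in(0,\infty)$, then
$$\frac{\sigma^2}m\to f(\kappa):=\int_0^\kappa\Var\Gamma_{t,\kappa-t}\,dt.$$
\end{Proposition}

\noindent{\bf Comment.}
For $\sqrt m\ll n\le cm$, the skewness of $X$ has order $\eta$. If~\eqref{LLT} held with $\eta'$ in place of $\eta$, summing it against $(j-\II)^3/\sigma^3$ would bound the skewness by $C\eta'+Ce^{-c\sigma^2}$. Hence the order of the error in~\eqref{LLT} is optimal in this range.

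\begin{proof}
With probability $1-O(n^3/m^2)$, no three of the indices $i_1,\dots,i_n$ lie in a set of three consecutive integers. The word then splits into commuting factors of the forms $s_x$, $s_xs_{x\pm1}$ and $s_xs_x$, with disjoint supports. So $(n-X)/2$ is the number of pairs of equal indices, and the first claim is the Poisson limit in the birthday problem.

Let $n<m$, and let $mp$ be the number of descents of $\pi^{(k-1)}$, so that $p\le(k-1)/m$. There is a descent at $x$ if $s_x$ has been used once and $s_{x\pm1}$ never. Hence $\EE p=(k-1)/m+O(\rho^2)$. By~\eqref{Gsmall}, $D_k=-2(\chi-p)+O(\rho)$, where $\chi$ is conditionally Bernoulli with mean $p$. Therefore
\begin{equation}\label{vsmall}
v_k=\frac{4(k-1)}m+O(\rho^2),\qquad\EE D_k^3=-\frac{8(k-1)}m+O(\rho^2).
\end{equation}
This gives $\sigma^2$. For the third moment, use
$$\EE M_n^3=\sum_k\EE D_k^3+3\sum_k\EE[M_{k-1}(Q_k-v_k)].$$
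By Lemma~\ref{moments}, the last sum is $O(n\sigma\sqrt{\rho/m})=O(\sqrt\rho\,n^2/m)$.

Now let $n/m\to\kappa$. Take $r=\lfloor tm\rfloor$ and $x=\lfloor\alpha m\rfloor$, with $0<t<\kappa$ and $0<\alpha<1$. In Lemma~\ref{kernel}, $N_1+N_2$ becomes Poisson with mean $4t$. So $K_r(x,x+z)$ tends to $\frac12e^{-4t}(I_z(4t)+I_{z-1}(4t))$ in $\ell^1(\ZZ)$. The times at which the edges near $x$ are used, divided by $m$, become independent Poisson processes. In the limit there are unused edges on both sides of $x$. Hence $(\pi^{(n-r-1)}_{x+z}-x)_z$ converges to $\gamma$ at time $\kappa-t$, in finite-dimensional distributions.

Thus $G_x$ converges in law to $\Gamma_{t,\kappa-t}$, and~\eqref{vk} gives $v_{n-r}\to\Var\Gamma_{t,\kappa-t}$. This limit is positive, since $\Gamma_{t,\kappa-t}$ has the sign of $\gamma_1-\gamma_0$. We conclude by bounded convergence.
\end{proof}

\section{The variance at large times}\label{sec:large}

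Let $p_t$ and $p_t^\circ$ be the transition densities of Brownian motion on $[0,1]$, respectively reflected and killed at the boundary. We set $p_\infty=1$.

\begin{Proposition}\label{large}
If $n/m^3\to\kappa\in(0,\infty]$, then
$$\frac{\sigma^2}{m^3}\to F(\kappa):=8\int_0^\kappa\!\!\int_0^1\Var H_{t,\alpha}(\beta)\,d\alpha\,dt,$$
where $\beta$ has density $p_{\kappa-t}(\alpha,\cdot)$ and
\begin{equation}\label{H}
H_{t,\alpha}(a)=\int p^\circ_t(\alpha,y)\int_{z\le a}p_\kappa(y,z)\,dz\,dy.
\end{equation}
Moreover $F(\infty)=1/36$.
\end{Proposition}

\noindent{\bf Comment.}
The variance reaches its equilibrium value, to first order, as soon as $n\gg m^3$. The law of $X$ takes longer, because its mean must come within $O(m^{3/2})$ of $m(m+1)/4$. This happens at the cutoff time found by Lacoin~\cite{La} for the whole permutation in continuous time.

\begin{Proposition}\label{cutoff}
Let $n=\frac{m^3}{2\pi^2}(\log m+2a+o(1))$, with $a\in\RR$. The total variation distance between $X$ and the number of inversions of a uniform permutation of the same parity tends to $\PP(|\mathcal N|\le48e^{-a}/\pi^4)$.
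\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{large}]
Take $r=\lfloor tm^3\rfloor$ and $x=\lfloor\alpha m\rfloor$, with $0<t<\kappa$ and $0<\alpha<1$, and divide all positions and values by $m$. By Lemma~\ref{kernel} and Donsker's theorem, $K_r(x,\cdot)$ converges weakly to the measure with density $\int p_t^\circ(\alpha,y)p_t(y,\cdot)\,dy$. This measure has no atom. So in
$$\EE G_x^2=\sum_{z,z'}K_r(x,z)K_r(x,z')\,\EE[g(x,z)g(x,z')]$$
we may assume that $x$, $x+1$, $z$, $z'$ are distinct. In that case $g(x,z)=2(\mathbf 1_{\pi_z<\pi_{x+1}}-\mathbf 1_{\pi_z<\pi_x})$.

By Lemma~\ref{brownian}, whenever $z/m$ and $z'/m$ converge, the four values converge to independent reflected Brownian motions at time $\kappa-t$. Those at $x$ and $x+1$ become independent copies $\beta,\beta'$ of $\beta$. Integrating over $z$ and $z'$, and using the semigroup property, we find
\begin{equation}\label{Glim}
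\EE G_x^2\to4\,\EE\big(H_{t,\alpha}(\beta')-H_{t,\alpha}(\beta)\big)^2=8\Var H_{t,\alpha}(\beta).
\end{equation}
In the same way $\EE G_x\to0$. By~\eqref{vk}, $v_{n-r}$ tends to the integral of~\eqref{Glim} over $\alpha$. This is positive, since $H_{t,\alpha}$ is strictly increasing. As $v_{n-r}\le Cb_r^2\le Ce^{-ct}$, dominated convergence gives the limit of $\sigma^2/m^3$.

If $\kappa=\infty$, then $\beta$ is uniform and $H_{t,\alpha}(a)=a\int p_t^\circ(\alpha,y)\,dy$. Expanding in the sine basis gives
$$F(\infty)=\frac8{12}\sum_{j\ge1,\ j\ \mathrm{odd}}\frac8{\pi^2j^2}\cdot\frac1{2\pi^2j^2}=\frac1{36}.$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff}]
We estimate the mean as in~\cite{BM}. In~\eqref{BM}, the terms $j=k=0$ and $j=k=m$ together subtract $(16\pi^{-4}e^{-a}+o(1))m^{3/2}$ from $m(m+1)/4$. In all other terms the $n$th power is at most $\exp(-(5\pi^2+o(1))n/m^3)=m^{-5/2+o(1)}$. Their coefficients are nonnegative and add up to at most $m(m+1)/4$, so these terms are negligible. Since $\sigma\sim m^{3/2}/6$, the mean lies $96e^{-a}/\pi^4+o(1)$ standard deviations below $m(m+1)/4$.

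Letting $n\to\infty$ with fixed parity shows that Theorem~\ref{main} also applies to the equilibrium law. That law has mean $m(m+1)/4$ and variance $\sim m^3/36$. The distance therefore tends to that between $\mathcal N$ and $\mathcal N+96e^{-a}/\pi^4$.
\end{proof}

\section{The variance at intermediate times}\label{sec:int}

\begin{Proposition}\label{inter}
If $m\ll n\ll m^3$, then
$$\frac{\sigma^2}n\to\frac23-\frac{8-4\sqrt3}\pi=0.3255\ldots$$
\end{Proposition}

\noindent{\bf Comment.}
In this range $\II\sim\sqrt{2mn/\pi}$ by~\cite{BM}. The size of the fluctuations, in contrast, does not depend on $m$ to first order.

\begin{proof}
Take $r=\lfloor tn\rfloor$ and $x=\lfloor\alpha m\rfloor$, with $t,\alpha\in(0,1)$. Centre positions and values at $x$, and divide them by $L=\sqrt{n/m}$. Since $1\ll L\ll m$, Lemma~\ref{brownian} applies with $J=\RR$. The proof of~\eqref{Glim} goes through with $\kappa=1$ and starting point $0$, and with $p_t=p_t^\circ$ the heat kernel of $\RR$.

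Put $s=1-t$. Then $\beta$ is a centred Gaussian variable of variance $2s$. The function $H$ of~\eqref{H} is the distribution function of a centred Gaussian variable of variance $2+2t$. Let $Z_1,Z_2$ be copies of the latter, independent of each other and of $\beta$. Then $\beta-Z_1$ and $\beta-Z_2$ have correlation $s/2$, so
$$\Var H(\beta)=\PP(Z_1\le\beta,\,Z_2\le\beta)-\frac14=\frac1{2\pi}\arcsin\frac s2 .$$
Thus $v_{n-r}\to\frac4\pi\arcsin\frac s2>0$, and by bounded convergence
$$\frac{\sigma^2}n\to\frac4\pi\int_0^1\arcsin\frac s2\,ds=\frac8\pi\Big(\frac\pi{12}+\frac{\sqrt3}2-1\Big).$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Suppose that $(\rho T)^{-1}\sum_{r\le\delta T}v_{n-r}\to0$ along a sequence with $m\to\infty$ and $n\ge2$. Passing to a subsequence, we may assume one of the following: $n=o(m)$; $n/m\to\kappa\in(0,\infty)$; $m\ll n\ll m^3$; or $n/m^3\to\kappa\in(0,\infty]$.

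In the first case, \eqref{vsmall} gives $v_{n-r}\ge c\rho$ for all $r\le\delta n$, which is a contradiction. In the other three cases, the proofs of Propositions~\ref{small}, \ref{inter} and~\ref{large} show that $v_{n-r}$ has a positive limit when $r/T\to t\in(0,\delta)$. Fatou's lemma again gives a contradiction.
\end{proof}

\section{Perspectives}

\noindent{\bf The next order.}
We have no lower bound matching the error $m^{-1/2}$ when $n\gg m$. For~\eqref{LLT}, one would follow from a proof that $|\EE(X-\II)^3|$ has order $n^{3/2}m^{-1/2}$, which we expect for $m\ll n\ll m^3$.

\medskip\noindent{\bf Exact formulas.}
Our results on the variance are asymptotic, and $f(\kappa)$ is described only through a process on $\ZZ$. Identity~\eqref{conj} relies on antisymmetry, and does not close the equations for the second moment. It would be interesting to express $f$ through Bessel functions alone.

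\medskip\noindent{\bf Other groups.}
The proof of Theorem~\ref{main} never uses the explicit eigenvalues. It uses the positivity and decay of $K_r$, and the fact that a generator moves few points. It may therefore extend to the length in Coxeter groups of types $B$ and $D$, even without an exact formula for the mean. Finding such a formula in type $B$ is posed as a problem in~\cite{Sj}.

\begin{thebibliography}{99}

\bibitem{BCLM} F.~Barthe, D.~Cordero-Erausquin, M.~Ledoux and B.~Maurey. Correlation and Brascamp--Lieb inequalities for Markov semigroups. arXiv:0907.2858, 2009.

\bibitem{BD} N.~Berestycki and R.~Durrett. Limiting behavior for the distance of a random walk. \emph{Electron. J. Probab.}, 13:374--395, 2008.

\bibitem{Be} R.~Berkowitz. A local limit theorem for cliques in $G(n,p)$. Preprint, 2018.

\bibitem{BM} M.~Bousquet-M\'elou. The expected number of inversions after $n$ adjacent transpositions. \emph{Discrete Math. Theor. Comput. Sci.}, 12(2), 2010. arXiv:0909.0103.

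\bibitem{CLL} E.~Carlen, E.~H. Lieb and M.~Loss. An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.}, 13(1):1--17, 2006.

\bibitem{Cl} A.~Clay. On the statistics of random-to-top shuffles. arXiv:2603.09008, 2026.

\bibitem{DN} R.~Durrett and C.~Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.}, 22(1):289--333, 1994.

\bibitem{Er} N.~Eriksen. Expected number of inversions after a sequence of random adjacent transpositions -- an exact expression. \emph{Discrete Math.}, 298:155--168, 2005.

\bibitem{EES} H.~Eriksson, K.~Eriksson and J.~Sj\"ostrand. Expected number of inversions after a sequence of random adjacent transpositions. In \emph{Formal power series and algebraic combinatorics (Moscow, 2000)}, pages 677--685. Springer, 2000.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov processes: characterization and convergence}. Wiley, 1986.

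\bibitem{KS} T.~Kahle and C.~Stump. Counting inversions and descents of random elements in finite Coxeter groups. arXiv:1802.01389, 2018.

\bibitem{La} H.~Lacoin. Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion. \emph{Ann. Probab.}, 44(2):1426--1487, 2016.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean functions}. Cambridge University Press, 2014.

\bibitem{Sj} J.~Sj\"ostrand. Expected length of a product of random reflections. arXiv:1011.5358, 2010.

\bibitem{Wi} D.~B. Wilson. Mixing times of lozenge tiling and card shuffling Markov chains. \emph{Ann. Appl. Probab.}, 14(1):274--325, 2004.

\end{thebibliography}

\end{document}
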